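\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate, url}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\SA}{\mathbf{S}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}
\title{Weak $\omega$-groupoids are types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a model of Martin-L\"of type theory with univalent universes whose
contexts and closed types are the weak $\omega$-groupoids for a certain
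contractible globular theory, and whose substitutions are the strict
$\omega$-functors. Identity types are naturally equivalent to hom
$\omega$-groupoids, and every homotopy type occurs. The theory is that of
semialgebraic maps between pasted discs; we show that its $\omega$-groupoids
form a topos, and that no coherator could serve in its place.
\end{abstract}
\maketitle

\section{Introduction}
The groupoid interpretation of Hofmann and Streicher~\cite{HS} has two halves.
The first says that the identity types of Martin-L\"of type theory make each
type into a groupoid, up to propositional equality. The second says that
groupoids are themselves the types of a model: a context is a groupoid, a
substitution is a functor, and $\Id(x,y)$ is the set of arrows from $x$ to $y$.
Van den Berg and Garner~\cite{BG}, and independently Lumsdaine~\cite{Lum},
carried the first half into all dimensions, by showing that the tower of
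identity types over any type is a weak $\omega$-groupoid. One would like to do
the same for the second half. Warren~\cite{War} built a model from
\emph{strict} $\omega$-groupoids, but these miss most homotopy types, among them
that of the $2$-sphere. The simplicial and cubical models~\cite{KL,CCHM}, which
are now the standard semantics of univalence, give up globular cells. The
problem of finding a model in globular weak $\omega$-groupoids lies behind such
work as~\cite{AR}, and is raised again in~\cite{CF}.

It might be thought that this problem is settled by Grothendieck's homotopy
hypothesis, which was reduced by Henry~\cite{Hen} to a conjecture recently
proved in~\cite{OAI}. But that result describes $\omega$-groupoids after their
weak equivalences have been inverted, whereas a model of type theory needs
operations which satisfy equations on the nose. The difference is a real one.
A notion of weak $\omega$-groupoid is specified by a contractible globular
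theory, and it is customary to take a freely generated one, called a
\emph{coherator}. We shall see that, for every coherator, the category of
$\omega$-groupoids and strict $\omega$-functors fails to admit function types.

Our purpose is to show that the problem has a positive solution for a theory
which is not free. Its operations are the continuous semialgebraic maps from a
round disc into a pasting of round discs. It is thus a tame version of the
topological example from which Grothendieck started~\cite{Gro}. We prove first
that the $\omega$-groupoids for this theory, with their strict
$\omega$-functors, form a Grothendieck topos (Theorem~\ref{topos}). We then
prove that this category carries a model of type theory with dependent sums and
products, identity types, inductive types, homotopy pushouts and a cumulative
hierarchy of univalent universes (Theorem~\ref{main}). \emph{Every}
$\omega$-groupoid for the theory is a closed type, with no fibrancy condition
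imposed. Its closed terms are its objects, and the functions between two such
types are the strict $\omega$-functors. Every homotopy type is represented.

In two respects the result is weaker than its one-dimensional ancestor. The
identity type $\Id_X(x,y)$ is naturally equivalent, rather than equal, to the
hom $\omega$-groupoid $X(x,y)$. (The $\omega$-groupoid $X$ is nonetheless
recovered exactly, with its operations, from a tower of types equivalent to the
identity types.) And an equivalence of types is an $\omega$-functor which has a
strict $\omega$-functor as its inverse up to homotopy, which is more than being
a weak equivalence; see Remark~\ref{whitehead}.

Section~\ref{prep} collects what we need about globular theories, semialgebraic
sets and type theory, and contains the negative result for coherators.
Section~\ref{sec3} is devoted to the model. After an informal account in
Section~\ref{overview}, we identify the topos in Section~\ref{sectopos}, treat
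the type formers in Section~\ref{secfib} and the universes in
Section~\ref{secuniv}, and assemble the theorem in Section~\ref{secmain}.

Several of our tools come from elsewhere. Barton and Commelin~\cite{BC} put a
model structure on a closely related topos of sheaves on definable sets, and
Johnstone's topological topos~\cite{Joh} is an older relative. That a bijective
composition operation can turn a variety of algebras into a topos is familiar
from the J\'onsson--Tarski algebras. Identity types were interpreted by Moore
paths in~\cite{BG2}, and North~\cite{Nor} obtained in this way models of
$\Sigma$-, $\Pi$- and identity types in convenient categories of spaces. Our
formulae for $\Sigma$ and $\Pi$ are those of Cartesian cubical type
theory~\cite{ABC}. The universes combine induction-recursion~\cite{Dyb} with the
classifying spaces of Milnor and Segal~\cite{Mil,Seg} and a natural form of
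Hurewicz's uniformisation theorem~\cite{Hur}. What is new, as far as we know, is
the identification of a category of globular $\omega$-groupoids with a topos,
the univalent universes for its fibrations, and the resulting model. We do not
use the homotopy hypothesis for coherators in any proof.

\section{Preparatory material}\label{prep}

\subsection{Weak $\omega$-groupoids}
We use Grothendieck's definition, as developed in~\cite{Mal,Ara}; the theorem
of~\cite{BG} is recast in these terms in~\cite{Bou}. A \emph{shape} is,
inductively, a finite list $\pi=(\pi_1,\dots,\pi_k)$ of shapes, with
$k\geqslant 0$. It determines a globular set $\hat\pi$ with objects
$0,\dots,k$, with $\hat\pi(i-1,i)=\hat\pi_i$, and with all other homs empty. The
shapes $\iota_0=()$ and $\iota_{n+1}=(\iota_n)$ describe a single cell. The
shapes $2_1=(\iota_0,\iota_0)$ and $2_{n+1}=(2_n)$ describe two cells which are
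composable along a face of codimension one. Let $\Theta_0$ be the category of
shapes and of maps between their globular sets, and write
$\sigma,\tau\colon\iota_n\to\iota_{n+1}$ for the source and target inclusions.

\begin{Defn}
A \emph{globular theory} is a category $\CC$ with a bijective-on-objects functor
$\Theta_0\to\CC$, in which each shape is the colimit of its cells. A map
$\iota_n\to\pi$ of $\CC$ is an \emph{operation}. Two operations
$f,g\colon\iota_n\to\pi$ are \emph{parallel} if $n=0$, or if $f\sigma=g\sigma$
and $f\tau=g\tau$. The theory is \emph{contractible} if every such pair has a
\emph{filler} $h\colon\iota_{n+1}\to\pi$, with $h\sigma=f$ and $h\tau=g$.

For a contractible theory $\CC$, a \emph{weak $\omega$-groupoid} of type $\CC$,
or \emph{$\CC$-groupoid}, is a presheaf $X$ on $\CC$ such that each canonical
map
\begin{equation}\label{segal}
  X(\pi)\to\mathrm{GSet}(\hat\pi,X_\bullet)
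\end{equation}
is a bijection, where $X_\bullet$ is the globular set with $X_n=X(\iota_n)$. A
\emph{strict $\omega$-functor} is a map of presheaves; equivalently, it is a map
of globular sets which commutes with all operations.
\end{Defn}

A \emph{coherator} is a contractible theory obtained from $\Theta_0$ in
countably many stages, each of which freely adjoins fillers for a set of
parallel pairs. We call these fillers the \emph{generating} operations.

\begin{Prop}\label{nogo}
Let $\CC$ be a coherator. There is no model of type theory whose category of
contexts is that of $\CC$-groupoids and strict $\omega$-functors, in which every
$\CC$-groupoid is a closed type, and which has function types satisfying the
$\beta$-rule.
\end{Prop}
\begin{proof}
To make a globular set into a $\CC$-groupoid is to interpret the generating
operations, stage by stage, subject only to their prescribed boundaries. Let
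$\Gamma$ have three objects $x,y,z$, and exactly one cell between any two
parallel cells; it is a $\CC$-groupoid in a unique way. Let $A$ have one object,
two $1$-cells $0$ and $1$, and exactly one cell between any two parallel cells
of positive dimension. Make $A$ a $\CC$-groupoid by letting every generating
operation of dimension $1$ be constant at $0$.

Any function $\varphi\colon\Gamma_1\times A_1\to A_1$ with $\varphi(u,0)=0$
extends uniquely to a globular map $\Gamma\times A\to A$, and this is a strict
$\omega$-functor. Indeed, it preserves the generating operations of dimension
$1$, since their values have the form $(u,0)$. It preserves the others by
induction on the stage, since a higher cell of $A$ is determined by its
boundary. Let $\varphi$ be the projection, and let $\psi$ differ from it only at
the $1$-cell $(x\to z,\,1)$. They agree on $\Gamma'\times A$ and on
$\Gamma''\times A$, where $\Gamma'$ and $\Gamma''$ are the full
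sub-$\omega$-groupoids on $\{x,y\}$ and $\{y,z\}$.

Suppose that the function type $A\to A$ exists. Abstraction commutes with
substitution, so $\lambda\varphi$ and $\lambda\psi$ agree on $\Gamma'$ and
$\Gamma''$. These generate $\Gamma$ under composition and identities, and hence
$\lambda\varphi=\lambda\psi$. The $\beta$-rule now gives $\varphi=\psi$, which
is false.
\end{proof}

\subsection{Semialgebraic sets}\label{secsa}
A subset of $\mathbb R^k$ is \emph{semialgebraic} if it is a finite Boolean
combination of sets defined by polynomial inequalities, and a function is
semialgebraic if its graph is. Let $\SA$ be the category of compact
semialgebraic sets and continuous semialgebraic maps. We write $I=[0,1]$, and
$D_n$ for the unit ball of $\mathbb R^n$. We need four known facts.
\begin{enumerate}[(S1)]
\item Each object of $\SA$ is isomorphic to a finite
polyhedron~\cite[Theorem~9.2.1]{BCR}.
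\item Given a finite cover of a simplex $\Delta$ by closed semialgebraic sets,
there are an automorphism $h$ of $\Delta$ in $\SA$ and a linear subdivision of
$\Delta$, each of whose simplices is carried by $h$ into a member of the cover.
This is a case of the normal triangulation theorem~\cite{Bar}.
\item If $f\colon P\times I\to I$ is a map of $\SA$, then so is
$p\mapsto\min_t f(p,t)$. This follows from compactness and the
Tarski--Seidenberg theorem.
\item The components and homotopy groups of a finite polyhedron are the same
whether they are defined by semialgebraic or by continuous maps and
homotopies~\cite[Chapter~III]{DK}.
\end{enumerate}

The \emph{suspension} of $P\subset\mathbb R^k$ is the set
$SP\subset\mathbb R^{1+k}$ consisting of the two \emph{poles} $(\pm1,0)$ and the
image of
\[
  q\colon P\times I\to\mathbb R^{1+k},\qquad
  q(p,t)=\big(2t-1,\ 2\sqrt{t(1-t)}\,p\big).
\]
This defines a functor $S\colon\SA\to\SA$, for which $q$ is natural, and we have
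$SD_n=D_{n+1}$. We realise shapes in $\SA$ by induction: $|()|$ is a point, and
$|(\pi_1,\dots,\pi_k)|$ is obtained by placing $S|\pi_1|,\dots,S|\pi_k|$ end to
end, joined at their poles. Thus $|\iota_n|=D_n$, and $\sigma$ and $\tau$ become
the inclusions of the hemispheres, $x\mapsto(x,\mp\sqrt{1-|x|^2})$. By
induction, each $n$-cell of $\hat\pi$ gives an embedding $D_n\to|\pi|$; these
discs cover $|\pi|$; any two of them meet in the union of their common faces;
and $|\pi|$ has a semialgebraic contraction.

\begin{Defn}
The globular theory $\DD$ has as its maps $\pi\to\pi'$ all the maps
$|\pi|\to|\pi'|$ of $\SA$.
\end{Defn}

A parallel pair of operations is the same thing as a map
$\partial D_{n+1}\to|\pi|$, and a contraction of $|\pi|$ extends this over
$D_{n+1}$. So $\DD$ is contractible.

\begin{Rk}\label{operad}
Every coherator admits a map of theories to $\DD$, obtained by choosing fillers,
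so that a $\DD$-groupoid is a weak $\omega$-groupoid for each of them. It is
also one in the operadic sense of~\cite{BG}. For the boundary-preserving maps
$D_n\to|\pi|$ form a normalised, contractible globular operad, just as in the
topological case~\cite{Bat}; this operad acts on every $\DD$-groupoid; and the
reflections of the discs supply duals.
\end{Rk}

\subsection{Martin-L\"of type theory}\label{secmltt}
The theory we interpret is essentially that of~\cite{KL}. It has $\Pi$- and
$\Sigma$-types with their $\eta$-rules; intensional identity types, with the
definitional computation rule for $\mathrm J$; the types $0$, $1$, $A+B$ and
$\mathbb N$, and $\mathrm W$-types; and function extensionality. We add
\emph{homotopy pushouts}: for each span, a type $Z$ and a cocone on $Z$ such
that, for each type $Y$, the induced map from $Z\to Y$ to the type of cocones on
$Y$ is an equivalence. There are Tarski universes $U_0,U_1,\dots$, each with a
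code in the next, and each strictly closed under the type formers. There are
lifting maps $U_n\to U_{n+1}$ which commute with decoding and with the codes for
the type formers. Each universe is univalent.

We obtain strict substitution by Voevodsky's method~\cite[Section~1]{KL}. Given
a map $\tilde U\to U$ in a locally cartesian closed category, one takes the
types in context $\Gamma$ to be the maps $\Gamma\to U$, and their terms to be
the lifts to $\tilde U$. Context extension is by pullback. It then suffices to
interpret each type former and each rule once, in its generic context. For
instance, $\Pi$-types are given by a map into $U$ from the object of pairs
$(a\in U,\ b\in U^{\El a})$, along which $\tilde U$ pulls back to the dependent
product. We call such a map a \emph{code} for $\Pi$.

For univalence we use the following criterion of Orton and Pitts.

\begin{Prop}[\cite{OP}]\label{op}
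Assume function extensionality. A universe closed under $1$, $\Sigma$ and $\Id$
is univalent provided that it has terms of the identity types
\[
  A=\textstyle\sum_{a\in A}1,\qquad
  \sum_{a\in A}\sum_{b\in B}C(a,b)=\sum_{b\in B}\sum_{a\in A}C(a,b),
\]
along which transport is pointwise propositionally equal to the evident map, and
also a term of $A=1$ whenever $A$ is contractible.
\end{Prop}

We work in classical set theory, with inaccessible cardinals
$\kappa_0<\kappa_1<\dots<\kappa_\omega$.

\section{The main result}\label{sec3}

\subsection{An overview of the proof}\label{overview}
The proof of Proposition~\ref{nogo} turned on a cell which could not be
decomposed. In a $\DD$-groupoid there are no such cells. The operation
$D_n\to|2_n|$ which composes two $n$-cells can be taken to be an isomorphism, so
that every cell is the composite of its two halves in exactly one way. As $\DD$
also contains all semialgebraic reparametrisations, we may cut a cell in any
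direction, and then cut the pieces again. In this way the globular
conditions~\eqref{segal} imply that a cell can be reassembled from its
restrictions to any finite closed cover. Thus a $\DD$-groupoid is a sheaf, and
function types exist.

As dependent types we take the $\omega$-functors with the homotopy lifting
property. Every object is then a closed type, because over a point there is
nothing to lift. The usual type formers are given by explicit formulae.

The difficulty lies in the universes. A choice of liftings is not a local
structure: choices made over two closed pieces of a base do not determine one
over their union, since a path may cross from one piece to the other. So we
cannot simply classify fibrations with their liftings, as one does in cubical
sets. Instead we generate a universe inductively from codes, and allow ourselves
at each step to take convex combinations of codes for isomorphic types. The
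weights form a partition of unity, and this lets us glue the liftings. The
convex combinations also provide a path in the universe for each isomorphism of
types. One further code provides a path from each contractible type to $1$, and
univalence then follows from Proposition~\ref{op}.

\subsection{A topos of weak $\omega$-groupoids}\label{sectopos}
We make $\SA$ into a site, whose covers are the finite covers by closed
semialgebraic subsets. The representable presheaves are sheaves, and we identify
each object of $\SA$ with the sheaf it represents.

\begin{Thm}\label{topos}
Restriction along $\DD\to\SA$ is an equivalence between the category of sheaves
on $\SA$ and the category of $\DD$-groupoids and strict $\omega$-functors. In
particular, the latter is a Grothendieck topos.
\end{Thm}

By (S1), every object of $\SA$ is covered by discs. So the comparison
lemma~\cite[C2.2.3]{Ele} identifies sheaves on $\SA$ with sheaves on $\DD$. Here
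a sieve on $|\pi|$ is covering when, for some finite closed cover of $|\pi|$, it
contains every map which factors through a member of that cover. A sheaf
satisfies~\eqref{segal}, because $|\pi|$ is covered by its cells and these meet
along common faces. We must show, conversely, that a $\DD$-groupoid $X$ is a
sheaf.

We may evaluate $X$ at any object isomorphic to a disc, and so at any
\emph{polytope}, by which we mean a non-empty convex one. A hyperplane
\emph{cuts} a polytope $Q$ if $Q$ has points strictly on both sides of it. We
then write $Q^+$ and $Q^-$ for the two closed halves, and $Q^0$ for their
intersection.

\begin{Lemma}\label{cut}
If a hyperplane cuts $Q$, then $X(Q)\to X(Q^+)\times_{X(Q^0)}X(Q^-)$ is a
bijection.
\end{Lemma}
\begin{proof}
Let $n$ be the dimension of $Q$. Radial rescaling about a relative interior
point of $Q^0$ gives an isomorphism $Q\cong D_n$ which carries $Q^\pm$ to the
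half-balls $\pm x_n\geqslant0$. The maps
$(x',x_n)\mapsto(x',\,2x_n\mp\sqrt{1-|x'|^2})$ are isomorphisms from these
half-balls to $D_n$, and restrict on the common flat face to $\sigma$ and $\tau$
respectively. So $Q\cong|2_n|$, with $Q^+$, $Q^-$ and $Q^0$ corresponding to the
two $n$-cells and their common face. The assertion is now~\eqref{segal} for the
shape $2_n$.
\end{proof}

\begin{Lemma}\label{hyper}
Let $R$ be a covering sieve on a disc $D$. There are an isomorphism
$h\colon\Delta\to D$ from a simplex, and a finite set $\mathcal H$ of
hyperplanes, such that $h|_Q\in R$ for every polytope $Q\subset\Delta$ which is
cut by no member of $\mathcal H$.
\end{Lemma}
\begin{proof}
By (S2), we may choose $h$ and a linear subdivision of $\Delta$ so that the
restriction of $h$ to each simplex of the subdivision lies in $R$. Let
$\mathcal H$ consist of the hyperplanes spanned by the facets of the
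top-dimensional simplices. Suppose that none of them cuts $Q$, and choose a
top-dimensional simplex containing a relative interior point of $Q$. Each closed
half-space defining this simplex contains that point, and hence contains $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{topos}]
Given a covering sieve $R$ on a disc, take $h$ and $\mathcal H$ as in
Lemma~\ref{hyper}, and use $h$ to identify the disc with $\Delta$. Call the
number of members of $\mathcal H$ which cut a polytope $Q\subset\Delta$ its
\emph{rank}. If one of them cuts $Q$, then $Q^+$, $Q^-$ and $Q^0$ have smaller
rank than $Q$.

We first show that $X$ is separated. If two elements of $X(\Delta)$ agree on
$R$, then they agree on each polytope $Q\subset\Delta$, by induction on the rank
and Lemma~\ref{cut}. So they are equal. Separation on an arbitrary $|\pi|$
follows, since by~\eqref{segal} an element of $X(|\pi|)$ is determined by its
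restrictions to cells.

Now let $(x_g)_{g\in R}$ be a matching family on $\Delta$. We show by induction
on the rank that its restriction to each $Q$ has an amalgamation
$x_Q\in X(Q)$. In rank $0$ the inclusion of $Q$ lies in $R$, and there is
nothing to prove. Otherwise, $x_{Q^+}$ and $x_{Q^-}$ both restrict to
amalgamations on $Q^0$, and so agree there by separation. By Lemma~\ref{cut}
they glue to some $x_Q$. Let $g\colon B\to Q$ lie in $R$. Then $g^\ast x_Q$ and
$x_g$ agree on the covering sieve given by $g^{-1}Q^+$ and $g^{-1}Q^-$, and so
are equal by separation. Thus $x_Q$ is an amalgamation, and taking $Q=\Delta$
proves the sheaf condition on discs.

Finally, a matching family on $|\pi|$ has an amalgamation on each cell. These
are compatible with faces by separation, and so glue by~\eqref{segal}. The
result is an amalgamation, by the same argument as before applied to the cover
of $|\pi|$ by its cells.
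\end{proof}

From now on we do not distinguish between sheaves and $\DD$-groupoids. Since
$D_0$ is terminal, the global elements of a $\DD$-groupoid are its objects.
Since covers are finite, filtered colimits of sheaves are computed pointwise.
For an inaccessible $\kappa$, we call $X$ \emph{$\kappa$-small} if every $X(P)$
has fewer than $\kappa$ elements. We say that a map has \emph{$\kappa$-small
fibres} if its pullback to each $P\in\SA$ is $\kappa$-small. This property is
preserved by dependent sums and products, $\mathrm W$-types, subobjects and
finite colimits. A $\kappa$-small sheaf is a colimit of a diagram of
representables of size less than $\kappa$, and so is $\kappa$-presentable.

\subsection{Fibrations}\label{secfib}
We use the internal language of the topos, and so regard a map $A\to\Gamma$ as a
family $(A(\gamma))_{\gamma\in\Gamma}$. Every continuous semialgebraic function
of real variables is available in this language. So is \emph{definition by
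cases}: if finitely many weak inequalities exhaust all possibilities, as
$r\leqslant s$ and $s\leqslant r$ do, then they define a closed cover, and maps
given in each case may be glued if they agree on overlaps. In particular, we may
concatenate paths of variable lengths. We write $[t>0]$ for the subsheaf of $I$
consisting of the everywhere positive functions; on it we may divide by $t$.

\begin{Defn}
A \emph{coercion} on a family $A$ over $\Gamma$ is an internal operation
assigning to each $\gamma\in\Gamma^I$ and each $r\leqslant s$ in $I$ a map
\[
  \gamma_r^s\colon A(\gamma r)\to A(\gamma s),
\]
which is the identity when $r=s$. A map which admits a coercion is a
\emph{fibration}.
\end{Defn}

We extend the notation to $r\geqslant s$ by putting
$\gamma_r^s=\bar\gamma_{1-r}^{1-s}$, where $\bar\gamma(t)=\gamma(1-t)$. A map is
a fibration just when it has the homotopy lifting property for all objects.
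Indeed, $t\mapsto\gamma_0^t(a)$ is a lift of $\gamma$ which starts at $a$.
Conversely, the lifting property in its universal case gives an internal
operation lifting paths, and we obtain $\gamma_r^s(a)$ by lifting
$t\mapsto\gamma(\min(r+t,s))$ and evaluating at $s-r$. Coercions pull back along
any map of bases, and every map $X\to1$ has the identity as a coercion.

All the coercions in this section are given by formulae in the coercions of the
data. They are therefore natural with respect to pullback squares which preserve
coercions.

\begin{Prop}\label{formers}
If $A$ is a fibration over $\Gamma$, and $B$ is a fibration over the total space
of $A$, then $\sum_AB$, $\prod_AB$ and $\mathrm W_AB$ are fibrations over
$\Gamma$. The sum of two fibrations over $\Gamma$ is a fibration.
\end{Prop}
\begin{proof}
For $a\in A(\gamma r)$, let $\alpha$ be the path
$t\mapsto(\gamma t,\gamma_r^ta)$ in the total space of $A$. For
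$a'\in A(\gamma s)$, let $\alpha'$ be the path
$t\mapsto(\gamma t,\gamma_s^ta')$. We put
\begin{align*}
  \gamma_r^s(a,b)&=(\gamma_r^sa,\ \alpha_r^sb),\\
  (\gamma_r^sf)(a')&=(\alpha')_r^s\big(f(\gamma_s^ra')\big),\\
  \gamma_r^s(\sup(a,f))&=\sup\big(\gamma_r^sa,\ \lambda b.\,\gamma_r^s(f(\alpha_s^rb))\big),
\end{align*}
the last by recursion. Each is the identity when $r=s$, the last by induction.
On a sum we coerce in each summand.
\end{proof}

For $a,b\in A(\gamma)$, let $\Path(a,b)$ be the object of paths
$p\colon I\to A(\gamma)$ from $a$ to $b$, and define
\[
  \Id(a,b)=\{\,(\ell,p)\in I\times\Path(a,b) : p(t)=b\text{ for all }t\geqslant\ell\,\}.
\]
Reflexivity is the constant path with $\ell=0$. The projection
$\Id(a,b)\to\Path(a,b)$ is a fibrewise homotopy equivalence, with section
$p\mapsto(1,p)$ and homotopy $(\max(\ell,t),p)$. For $w=(\ell,p)$ and $t\in I$,
we write
\[
  w|_t=\big(\min(t,\ell),\ p(\min(t,{-}))\big)\in\Id(a,p(t)).
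\]
Thus $w|_0$ is reflexivity and $w|_\ell=w$.

\begin{Prop}\label{identity}
If $A$ is a fibration, then so is the family $\Id(a,b)$ indexed by
$(\gamma,a,b)$. It satisfies the elimination and computation rules for identity
types with respect to all fibrations, and function extensionality holds.
\end{Prop}
\begin{proof}
Let $(\gamma,a,b)$ be a path in the base, let $\delta=s-r\geqslant0$, and let
$(\ell,p)\in\Id(a(r),b(r))$. In $A(\gamma s)$ we concatenate three paths, of
lengths $\delta$, $\ell$ and $\delta$:
\begin{itemize}
\item $u\mapsto\gamma_u^s(a(u))$, as $u$ runs from $s$ down to $r$;
\item $u\mapsto\gamma_r^s(p(u))$, as $u$ runs from $0$ to $\ell$;
\item $u\mapsto\gamma_u^s(b(u))$, as $u$ runs from $r$ up to $s$.
\end{itemize}
Extending by a constant gives a path $m$ from $a(s)$ to $b(s)$ with domain
$[0,1+2\delta]$. We define the coercion of $(\ell,p)$ to be
\[
  \Big(\frac{\ell+2\delta}{1+2\delta},\ \ t\mapsto m\big((1+2\delta)t\big)\Big),
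\]
which is $(\ell,p)$ when $\delta=0$.

Let $C$ be a fibration over the object of tuples $(\gamma,a,b,w)$ with
$w\in\Id(a,b)$, and let $d$ be a section of $C$ over reflexivity. For
$w=(\ell,p)$, consider the path $\chi(t)=(\gamma,a,p(t),w|_t)$, and put
$\mathrm J_d(w)=\chi_0^\ell(d(a))$. When $w$ is reflexivity we have $\ell=0$, so
that $\mathrm J_d(w)=d(a)$.

Finally, a family of elements $(\ell_a,p_a)\in\Id(fa,ga)$ gives the element
$(1,\ t\mapsto\lambda a.\,p_a(t))$ of $\Id(f,g)$. The existence of such a map
implies function extensionality in its full form~\cite[Section~4.9]{HoTT}.
\end{proof}

In particular, the equivalences in the sense of type theory are the fibrewise
homotopy equivalences.

\begin{Prop}\label{pushout}
Let $f\colon C\to A$ and $g\colon C\to B$ be maps between fibrations over
$\Gamma$. Their double mapping cylinder $Z$ is a fibration over $\Gamma$, and is
a homotopy pushout.
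\end{Prop}
\begin{proof}
The family $Z$ is generated by elements $\inl\,a$, $\inr\,b$ and $[c,t]$,
subject to $[c,0]=\inl\,fc$ and $[c,1]=\inr\,gc$. On $\inl\,a$ and $\inr\,b$ we
use the coercions of $A$ and $B$. Given $c\in C(\gamma r)$, put
$c_u=\gamma_r^uc$ and $\delta=s-r$. Concatenate three paths, of lengths
$\delta$, $1$ and $\delta$: first $\inl\,\gamma_u^sf(c_u)$, as $u$ runs from $r$
to $s$; then $[c_s,{-}]$; and then $\inr\,\gamma_u^sg(c_u)$, as $u$ runs from
$s$ to $r$. If $m$ is the result, we coerce $[c,t]$ to $m((1+2\delta)t)$. This
respects the two relations, and is the identity when $\delta=0$.

The cocone is given by $\inl$, $\inr$ and the elements $(1,[c,{-}])$. By
construction, $Y^Z$ is isomorphic to the object of cocones on $Y$ formed with
$\Path$ in place of $\Id$. This in turn is homotopy equivalent to the type of
cocones, by way of $p\mapsto(1,p)$. The composite is homotopic to the canonical
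map. For the action of $h\colon Z\to Y$ on identity types agrees with
$(\ell,p)\mapsto(\ell,hp)$ on reflexivity, and hence everywhere up to homotopy.
\end{proof}

The last construction has no counterpart in the syntax, but will be needed for
univalence. A \emph{contraction} of $A(\gamma)$ is an element $c$ together with
a map $H\colon A(\gamma)\times I\to A(\gamma)$ such that $H(a,0)=a$ and
$H(a,1)=c$.

\begin{Prop}\label{cone}
Let $A$ be a fibration over $\Gamma$ with a contraction of each fibre. Then
$K(\gamma,t)=A(\gamma)^{[t>0]}$ is a fibration over $\Gamma\times I$, with
$K(\gamma,0)\cong1$ and $K(\gamma,1)\cong A(\gamma)$.
\end{Prop}
\begin{proof}
Let $(\gamma,t)$ be a path in $\Gamma\times I$, let $r\leqslant s$, and let
$x\in K(\gamma r,t(r))$. Assuming that $t(s)>0$, we must give an element of
$A(\gamma s)$. Let $(c,H)$ be the contraction of this fibre. If
$2t(r)\leqslant t(s)$, we take $c$. If $2t(r)\geqslant t(s)$, then $t(r)>0$, so
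that $x$ is an element of $A(\gamma r)$, and we take
\[
  H\Big(\gamma_r^sx,\ \max\Big(0,\ 2-\frac{2t(r)}{t(s)}\Big)\Big).
\]
The two cases agree when $2t(r)=t(s)$, and the result is $x$ when $r=s$.
\end{proof}

\subsection{Universes}\label{secuniv}
Let $\F$ be the category whose objects are maps $p\colon E\to V$ equipped with a
coercion, and whose morphisms are the pullback squares which preserve coercions.
It has coproducts and colimits of chains, computed on $E$ and $V$ separately.
For coproducts this is because $I$ is connected, so that a path stays in one
summand. For chains it is because each map $P\times I\to\operatorname{colim}
V_\alpha$ factors through some $V_\alpha$.

We begin with the convex combinations. Let $\Delta^\infty$ be the union of the
standard simplices, so that a map $P\to\Delta^\infty$ is a sequence of maps
$u_0,u_1,\ldots\colon P\to I$, almost all zero, with sum $1$.

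\begin{Defn}
Given $p\colon E\to V$, let $MV$ be the object of triples $(u,v,g)$, where
\begin{itemize}
\item $u\in\Delta^\infty$;
\item $v_i\in V$ is defined when $u_i>0$; that is, $v_i\in V^{[u_i>0]}$;
\item $g_{ij}\colon E(v_j)\to E(v_i)$ is an isomorphism, defined when $u_i>0$
and $u_j>0$, and $g_{ij}g_{jk}=g_{ik}$.
\end{itemize}
The fibre of $Mp\colon ME\to MV$ over $(u,v,g)$ consists of the families
$e_i\in E(v_i)$, defined when $u_i>0$, which satisfy $g_{ij}e_j=e_i$.
\end{Defn}

We refer to the indices $i$ as \emph{slots}. Whenever $u_i>0$, the map
$e\mapsto e_i$ identifies the fibre of $Mp$ with $E(v_i)$. Locally some $u_i$ is
positive, so $Mp$ has $\kappa$-small fibres if $p$ has. Putting all the weight
in slot $0$ gives a map $V\to MV$, natural in $p$, along which $Mp$ pulls back
to $p$.

\begin{Prop}\label{milnor}
A coercion on $p$ induces one on $Mp$, in such a way that $M$ becomes a functor
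$\F\to\F$.
\end{Prop}
\begin{proof}
Fix a sequence $i_1,i_2,\dots$ in which each natural number occurs infinitely
often. Let $P\in\SA$. Suppose given $m=(u,v,g)\colon P\times I\to MV$, maps
$r\leqslant s\colon P\to I$, and a section of $Mp$ over $m(r)$. Suppressing the
variable in $P$, we put
\[
  d_i(t)=\min_{t'\in I}\ \max\big(|t'-t|,\ u_i(t')\big).
\]
This is a map $P\times I\to I$, by (S3). It is $1$-Lipschitz in $t$, and is
positive exactly where $u_i$ is. Moreover,
\begin{equation}\label{safe}
  |t'-t|<d_i(t)\quad\text{implies}\quad u_i(t')\geqslant d_i(t).
\end{equation}
Define maps $t_j\colon P\to I$ by $t_0=r$ and
\[
  t_j=\min\Big(s,\ t_{j-1}+\max\big(0,\ d_{i_j}(t_{j-1})-1/j\big)\Big).
\]

We carry the given section from $m(t_{j-1})$ to $m(t_j)$ by cases. Where
$d_{i_j}(t_{j-1})\leqslant1/j$, we have $t_j=t_{j-1}$, and we use the identity.
Where $d_{i_j}(t_{j-1})\geqslant1/j$, the weight $u_{i_j}$ is positive on
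$[t_{j-1},t_j]$ by~\eqref{safe}. Hence $v_{i_j}$, precomposed with the
retraction of $I$ onto that interval, is a path in $V$. We identify the fibres
of $Mp$ with those of $p$ by means of slot $i_j$, and coerce along this path
from $t_{j-1}$ to $t_j$. On the overlap of the two cases $t_j=t_{j-1}$, so they
agree.

We claim that $t_j=s$ on the whole of $P$ for large $j$. Choose $N$ such that
$u_i=0$ for $i>N$. By compactness there is an $\varepsilon>0$ with
$\max_{i\leqslant N}d_i\geqslant4\varepsilon$ on $P\times I$. Consider a block
of consecutive steps $j\geqslant1/\varepsilon$ in which every $i\leqslant N$
occurs as some $i_j$. At a given point of $P$, let $t$ be the time at the start
of the block, and choose $i\leqslant N$ with $d_i(t)\geqslant4\varepsilon$. When
a step with index $i$ is reached, either the time has already advanced by
$\varepsilon$, or $d_i$ is still at least $3\varepsilon$. In the second case
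that step advances it by at least $2\varepsilon$, or reaches $s$. So each block
advances the time by at least $\varepsilon$, or reaches $s$, and the claim
follows.

Once $t_j=s$, all later steps are identities. We may therefore define $m_r^s$ to
be the composite of the first $j$ steps, for any large enough $j$. Each step is
natural in $P$, so this defines an internal operation, which is the identity
when $r=s$. The times $t_j$ depend only on $u$, $r$ and $s$, so the operation is
preserved by the map which any morphism of $\F$ induces.
\end{proof}

\begin{Lemma}\label{isopath}
Let $a,b\colon\Gamma\to MV$, and let $e\colon a^\ast ME\to b^\ast ME$ be an
isomorphism over $\Gamma$. There are a homotopy $h\colon\Gamma\times I\to MV$
from $a$ to $b$, and an isomorphism $h^\ast ME\cong b^\ast ME\times I$ over
$\Gamma\times I$, which is $e$ at $0$ and the identity at $1$.
\end{Lemma}
\begin{proof}
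We first deform the identity of $MV$ so as to move the contents of each slot $i$
to slot $k(i)=2i+2$. Let $\lambda_i\colon I\to I$ be $0$ up to $1/(i+2)$, be $1$
from $1/(i+1)$ onwards, and be linear in between. At time $t$, give slot $k$ the
weight $(1-\lambda_k(t))u_k$, together with $\lambda_i(t)u_i$ if $k=k(i)$. These
two contributions are never both positive, since $\lambda_i(t)>0$ implies
$\lambda_{k(i)}(t)=1$. So we may fill the slot with $v_k$ or with $v_i$,
according to which contribution is positive, and retain the transition
isomorphisms. Only finitely many of the $\lambda_i$ are involved over any given
$P$, so this defines a map $MV\times I\to MV$. Along it $ME$ pulls back to
$ME\times I$.

In this way we deform $a$ into a map $a'$ which uses only even slots. Taking
$k(i)=2i+1$ instead, we deform $b$ into a map $b'$ which uses only odd slots.
Now join $a'$ to $b'$ by interpolating the weights linearly, using $e$ to define
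the transition isomorphisms between even and odd slots. Concatenating the three
homotopies gives $h$, and the three trivialisations glue to the required one.
\end{proof}

Next, given $p\colon E\to V$ in $\F$, we form the generic instance of each
construction of Section~\ref{secfib}. Thus $\Pi(p)$, $\Sigma(p)$ and
$\mathrm W(p)$ have as base the object of pairs $(a\in V,\ b\in V^{E(a)})$. The
base of the generic sum $\mathrm{Sum}(p)$ is $V\times V$. That of $\Id(p)$
consists of an $a\in V$ and two elements of $E(a)$. That of $Z(p)$ consists of
three elements of $V$ and a span between their fibres. That of $K(p)$ consists
of an $a\in V$, a contraction of $E(a)$ and a $t\in I$. Each of these is a
functor $\F\to\F$, because a morphism of $\F$ identifies corresponding fibres
and our formulae are natural.

For $n\leqslant\omega$, let $B_n\in\F$ be the coproduct of a set of
representatives for the isomorphism classes of objects of $\F$ with
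$\kappa_n$-small base and total space. We choose these sets to increase with
$n$, and put
\[
  \Phi_n(p)=M\big(B_n+\Pi(p)+\Sigma(p)+\mathrm W(p)+\mathrm{Sum}(p)+\Id(p)+Z(p)+K(p)\big).
\]

\begin{Prop}\label{initial}
The functor $\Phi_n\colon\F\to\F$ has an initial algebra
$p_n\colon\tilde U_n\to U_n$, whose structure map is invertible. The map $p_n$
has $\kappa_n$-small fibres, and for $n<\omega$ the object $U_n$ is
$\kappa_{n+1}$-small.
\end{Prop}
\begin{proof}
Form the initial chain $0\to\Phi_n0\to\Phi_n^20\to\cdots$ of length $\kappa_n$,
taking colimits at limit stages. All its terms have $\kappa_n$-small fibres, and
hence so does its colimit $p_n$. By Ad\'amek's theorem~\cite{Ada}, it suffices
to show that $\Phi_n$ preserves this colimit. The comparison map is a pullback
square, so we need only examine the bases.

A map from $P\in\SA$ to the base of one of the generic constructions on $p_n$
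consists of two kinds of data. There are finitely many maps into $U_n$, each
defined on $P$ or on a pullback of $\tilde U_n$ to $P$. And there are further
data, which refer only to the resulting fibres. The domains of the former maps
are $\kappa_n$-small, and so $\kappa_n$-presentable. Therefore these maps factor
through a stage of the chain, uniquely up to passing to a later stage; and the
fibres are the same at every stage. Exactly the same reasoning applies to $M$,
where the maps $v_i$ are finite in number and are defined on subsheaves of $P$.
So the colimit is preserved.

For the last assertion, $B_n$ is $\kappa_{n+1}$-small, and this property is
preserved by $\Phi_n$ and by colimits of chains of length at most $\kappa_n$.
\end{proof}

The base of each summand in the definition of $\Phi_n(p_n)$ maps into $U_n$, by
way of slot $0$ and the structure map. Along this map $p_n$ pulls back to the
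summand in question. So $U_n$ has codes for all the constructions of
Section~\ref{secfib}, and it classifies every fibration between
$\kappa_n$-small objects. In particular it has codes for $0$, $1$ and
$\mathbb N$, and for $U_m$ when $m<n$.

For $m<n$, the inclusion $B_m\to B_n$ makes $p_n$ a $\Phi_m$-algebra. So there
is a unique algebra map $p_m\to p_n$. It is a pullback square and commutes with
all the codes, and by uniqueness these maps are compatible with composition.

We now apply the method of Section~\ref{secmltt} to $p_\omega$, taking as
contexts the $\kappa_\omega$-small $\DD$-groupoids. Every type inherits a
coercion from $p_\omega$. So Propositions~\ref{formers}, \ref{identity}
and~\ref{pushout}, applied in the generic contexts, interpret the type formers
together with function extensionality. The rules for $\Pi$, $\Sigma$ and the
inductive types hold by their universal properties in the topos. The objects
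$U_n$ for $n<\omega$, with the maps $U_n\to U_{n+1}\to U_\omega$, form a
cumulative hierarchy of universes. One thing remains to be checked.

\begin{Prop}\label{univalent}
Each universe $U_n$ with $n<\omega$ is univalent.
\end{Prop}
\begin{proof}
Let $a,b\colon\Gamma\to U_n$, and let $e\colon\El a\to\El b$ be an isomorphism
over $\Gamma$. Since $p_n$ is of the form $Mp$, Lemma~\ref{isopath} gives a
homotopy $h$ from $a$ to $b$, and so a term $w=(1,h)$ of $\Id(a,b)$. Let
$x\in\El a$. Transporting $x$ along $w|_t$, for varying $t$, gives a section of
$\El$ along $h$. This section starts at $x$, by the computation rule for
$\mathrm J$, and ends at the transport of $x$ along $w$. Under the
trivialisation of Lemma~\ref{isopath}, it becomes a path in $\El b$ from $e(x)$
to that transport. Thus every isomorphism is, up to propositional equality,
transport along a term of an identity type. Applying this in the generic
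contexts gives the first two terms required by Proposition~\ref{op}.

For the third, a proof that $\El a$ is contractible yields a contraction of it,
on forgetting the lengths of paths. The code for $K$ then gives a path
$k\colon I\to U_n$ with $\El k(0)\cong1$ and $\El k(1)\cong\El a$, by
Proposition~\ref{cone}. By the previous paragraph, $k(0)$ is propositionally
equal to the code for $1$, and $k(1)$ to $a$. So $a$ is propositionally equal to
the code for $1$.
\end{proof}

\subsection{Weak $\omega$-groupoids are types}\label{secmain}
It remains to compare the identity types of the model with the cells of the
$\omega$-groupoids. For objects $x$ and $y$ of $X$, let $X(x,y)$ be the presheaf
whose elements over $P$ are the maps $SP\to X$ which send the poles to $x$ and
$y$. It is a sheaf, because $S$ preserves closed covers and intersections, the
poles being common to all the pieces. Since $SD_n=D_{n+1}$, its $n$-cells are
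precisely the $(n+1)$-cells of $X$ which run from $x$ to $y$. We call it the
\emph{hom $\omega$-groupoid}.

\begin{Prop}\label{hom}
There is an equivalence of types $X(x,y)\simeq\Id_X(x,y)$, natural in
$(X,x,y)$.
\end{Prop}
\begin{proof}
It suffices to show that the map $\theta\colon X(x,y)\to\Path(x,y)$, given by
composition with $q\colon P\times I\to SP$, is a homotopy equivalence. Let
$c\colon I\to I$ be $0$ on $[0,\frac13]$, be $1$ on $[\frac23,1]$, and be linear
in between. Given $p\colon P\times I\to X$ in $\Path(x,y)$, define
$\rho(p)\colon SP\to X$ on three closed pieces. On the caps $t\leqslant\frac13$
and $t\geqslant\frac23$, it is constant at $x$ and at $y$. On the middle band,
where $q$ is invertible, it sends $q(z,t)$ to $p(z,c(t))$. This is natural in
$P$.

Put $c_u(t)=(1-u)c(t)+ut$. Reparametrising paths by $c_u$ gives a homotopy from
$\theta\rho$ to the identity. For $u\colon P\to I$, the formula
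$q(z,t)\mapsto q(z,c_{u(z)}(t))$ defines an endomorphism of $SP$ which fixes the
poles. Composition with it gives a homotopy from $\rho\theta$ to the identity.
\end{proof}

If we allow the identity types to be replaced by equivalent types, then the
comparison becomes exact.

\begin{Prop}\label{tower}
Let $X$ be a $\DD$-groupoid, and put $\Gamma_n=X^{D_n}$.
\begin{enumerate}[(i)]
\item Each restriction map $\Gamma_n\to X^{\partial D_n}$ is a fibration, and
its pullback along itself is $X^{\partial D_{n+1}}$. Thus $\Gamma$ is a globular
context in the sense of~\cite{BG}.
\item As a type over $X^{\partial D_{n+1}}$, the object $\Gamma_{n+1}$ is
equivalent to the identity type of $\Gamma_n$.
\item The closed terms of $\Gamma_n$ are the $n$-cells of $X$. Each operation of
$X$ is the action on closed terms of a substitution $X^{|\pi|}\to\Gamma_n$ which
preserves constant cells.
\end{enumerate}
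\end{Prop}
\begin{proof}
The lifting property in (i) comes from a semialgebraic retraction of
$D_n\times I$ onto $D_n\times\{0\}\cup\partial D_n\times I$. The pullback comes
from the cover of the sphere by its hemispheres. For (ii), the projection
$D_{n+1}\to D_n$ induces a map $\Gamma_n\to\Gamma_{n+1}$ over the diagonal, and
this is a homotopy equivalence because discs are contractible. The map which it
induces from the identity type to $\Gamma_{n+1}$ is thus an equivalence on total
spaces, and hence a fibrewise equivalence~\cite[Theorem~4.7.7]{HoTT}. For (iii),
exponentiate the operation $D_n\to|\pi|$.
\end{proof}

The homotopy group $\pi_n(X,x)$ of a weak $\omega$-groupoid consists of the
$n$-cells whose source and target are the iterated identity on $x$, taken modulo
$(n+1)$-cells. A \emph{weak equivalence} is a strict $\omega$-functor which is
bijective on components and on homotopy groups~\cite{Ara}. By
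Proposition~\ref{tower}(ii), $\pi_n(X,x)$ is also the set of maps $D_n\to X$
which are constant at $x$ on the boundary, taken modulo homotopy relative to the
boundary. It is therefore the homotopy group of the simplicial set
$\Sing X=X(\Delta^\bullet)$. This is a Kan complex, because each horn is a
retract of its simplex.

\begin{Prop}\label{hh}
The functor $\Sing$ induces an equivalence between the category of
$\DD$-groupoids and that of simplicial sets, after inverting the weak
equivalences in each.
\end{Prop}
\begin{proof}
Let $|{-}|$ be the left adjoint of $\Sing$. If $L$ is the nerve of a poset, then
$|L|$ is the associated polyhedron, that is, the filtered union of the sheaves
represented by its finite subcomplexes. By (S4), the unit $L\to\Sing|L|$ is then
a weak equivalence.

Every simplicial set $K$ admits a natural weak equivalence $K'\to K$ from the
nerve of a poset: take the category of simplices of $K$ and injective simplicial
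operators, and let $K'$ be the barycentric subdivision of its nerve. We thus
have natural weak equivalences $K\leftarrow K'\to\Sing|K'|$, so that
$K\mapsto|K'|$ preserves weak equivalences. When $K=\Sing X$, the transpose
$|K'|\to X$ of $K'\to K$ is a weak equivalence, by the two-out-of-three
property. So $K\mapsto|K'|$ induces an inverse to $\Sing$.
\end{proof}

\begin{Rk}\label{whitehead}
The weak equivalence $|K'|\to X$ just constructed need not be an equivalence of
types. Let $X$ be a countably infinite product of circles. Using a different
bump function in each coordinate, we obtain a map $I\times I\to X$ whose
restriction to $\{1/k\}\times I$ is the $k$th coordinate loop, for every
$k\geqslant1$. A homotopy inverse $X\to|K'|$ would send all these loops into one
finite subcomplex, and hence into a finitely generated subgroup of
$\pi_1(X)=\mathbb Z^{\mathbb N}$, which is impossible. So the equivalences of
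the model form a strictly smaller class than the weak equivalences, as homotopy
equivalences do among topological spaces.
\end{Rk}

We can now state the main theorem. In it, all $\DD$-groupoids are understood to
be $\kappa_\omega$-small.

\begin{Thm}\label{main}
Martin-L\"of type theory with the type formers and univalent universes of
Section~\ref{secmltt} has a model with the following properties.
\begin{enumerate}[(i)]
\item Its category of contexts is the category of weak $\omega$-groupoids of
type $\DD$ and strict $\omega$-functors. Its dependent projections are, up to
isomorphism, exactly the $\omega$-functors with the homotopy lifting property.
\item Every $\DD$-groupoid $X$ is, up to isomorphism, a closed type, and lies in
$U_n$ if it is $\kappa_n$-small. The closed terms of $X$ are its objects, and
those of $X\to Y$ are the strict $\omega$-functors.
\item The identity type $\Id_X(x,y)$ is naturally equivalent to the hom
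$\omega$-groupoid $X(x,y)$. Moreover $X$, with all its operations, is the
$\omega$-groupoid of closed terms of a tower of types over $X$, each of which is
equivalent to the identity type of its predecessor.
\item Every $\kappa_\omega$-small homotopy type is that of a closed type.
\end{enumerate}
No model satisfying (i) and (ii) exists if $\DD$ is replaced by a coherator.
\end{Thm}
\begin{proof}
The model was constructed in Section~\ref{secuniv}, and its universes are
univalent by Proposition~\ref{univalent}. Its contexts are as stated by
Theorem~\ref{topos}. Every pullback of $p_\omega$ is a fibration, and every
fibration between $\kappa_n$-small objects is a pullback of $p_n$. Since each
map $X\to1$ is a fibration and $D_0$ is terminal, this proves (i) and (ii). Part
(iii) is Propositions~\ref{hom} and~\ref{tower}, and part (iv) follows from
Proposition~\ref{hh}. The last assertion is Proposition~\ref{nogo}.
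\end{proof}

\end{document}
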